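\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cent}{\operatorname{Cent}_{\mathrm{an}}}
\newcommand{\iter}[2]{#1^{\circ #2}}

\title{Sign symmetries and the analytic centraliser\\ of a quadratic germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wen Si has shown that if $Q_\alpha(z)=e^{2\pi i\alpha}z+z^2$, with $\alpha$
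irrational, is not linearizable at $0$, then its only local analytic
symmetries are its iterates. We give a short proof that takes place in the
plane. Write the map as $z^2+c$, and ask whether a commuting germ $g$ can be
continued analytically to $g(-z)$, to $-g(-z)$, or to $-g(z)$. A count of
preimages shows that at most one of these is possible, and repeated square
roots along a path to the critical point then identify $g$ with an iterate.
The proof needs no auxiliary Riemann surface, no uniformization, and no
classification of commuting polynomials. It also covers rational $\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:introduction}

\subsection{Local symmetries of the quadratic family}
Let $f$ be an invertible holomorphic germ at a fixed point. Its analytic
centraliser $\Cent(f)$ is the group of invertible holomorphic germs that fix
the same point and commute with $f$. This group contains the iterates
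$\iter fk$, $k\in\Z$, and is called \emph{trivial} if it contains nothing
else. A linearizable germ has an uncountable centraliser, and by a
construction of P\'erez Marco~\cite{PM} so do some nonlinearizable germs.
The second phenomenon does not occur in the family
\begin{equation*}
 Q_\alpha(z)=\lambda z+z^2,\qquad \lambda=e^{2\pi i\alpha},\quad\alpha\in\R.
\end{equation*}
The purpose of this paper is to give an elementary proof of that fact.

\begin{theorem}[Triviality of the centraliser]\label{thm:main}
Let $\alpha\in\R$, and suppose that $Q_\alpha$ is not analytically
linearizable at $0$. Then every $h\in\Cent(Q_\alpha)$ equals
$\iter{Q_\alpha}k$ for exactly one $k\in\Z$.
\end{theorem}

An irrational $\alpha$ is a Brjuno number if the denominators $q_n$ of its
continued-fraction convergents satisfy $\sum_n q_n^{-1}\log q_{n+1}<\infty$.
By the Brjuno--Yoccoz theorem~\cite{Yoccoz}, these are exactly the irrational
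$\alpha$ for which $Q_\alpha$ is linearizable. That theorem is needed only
for the next statement.

\begin{corollary}[The two arithmetic cases]\label{cor:dichotomy}
If $\alpha$ is a Brjuno number, then $\Cent(Q_\alpha)$ is analytically
conjugate to the group of maps $w\mapsto\mu w$, $\mu\in\C\setminus\{0\}$.
For every other real $\alpha$ it is trivial.
\end{corollary}

\subsection{Relation to previous work}
The statements above are known, and our contribution is the proof.
Avila, Cheraghi and Eliad~\cite[Theorems~1.1--1.2]{ACE} treated rational
$\alpha$ by means of horn maps, and reached a dense set of irrational
$\alpha$ by perturbation. Si~\cite[Theorem~1.1 and Corollary~1.2]{Si}
settled all irrational $\alpha$, and we know of no other proof in that
generality.

Si's argument has four stages. Following Inou~\cite{Inou}, it assembles the
forward images of the graph of $h$ into a Riemann surface with a self-map of
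finite valence. It uses the uniformization theorem, Schwarz's lemma and
Picard's theorem to show that the surface is the plane and the self-map a
polynomial. It proves by a growth estimate that the two projections are
polynomials. Finally it identifies them through a factorization theorem of
Pakovich~\cite[Theorem~1.3]{Pakovich}, which belongs to Ritt's theory of
polynomial decompositions. None of these stages occurs below. In particular,
we never have to show that $h$ is algebraic before identifying it.

Several ideas are borrowed. Pushing the graph forward by the product map
comes from~\cite{Inou,Si}, and the insight that nonlinearizability restricts
the analytic continuation of the graph is Si's. The bound for the Dirichlet
integral of a direct image is a form of the length--area principle of
Ahlfors~\cite{Ahlfors}. Dinh and Sibony~\cite{DS} combine such a bound with
the Poincar\'e inequality to construct equilibrium measures. It is folklore
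that a polynomial commuting with $z^2+c$ is even or odd, and that in the even
case one can pass to a commuting polynomial of half the degree.
Proposition~\ref{prop:descent} adapts this descent to germs.
Lemmas~\ref{lem:bounded} and~\ref{lem:critical} are classical
(compare~\cite[\S11]{Milnor}), and their short proofs are included.

\subsection{Outline of the proof}
After a translation the map is $f(z)=z^2+c$. We say that a commuting germ $g$
has \emph{even}, \emph{odd} or \emph{root type} if it can be continued
analytically to $g(-z)$, to $-g(-z)$ or to $-g(z)$, respectively. The models
are $f$, the identity, and $f^{-1}(z)=\sqrt{z-c}$.

\textbf{Step 1 (finding a type).}
For a suitable $n$, the germ $\iter fn\circ g=g\circ\iter fn$ continues to an
even germ at the critical point. Removing the factors $f$ on the left one at
a time, by taking square roots, we find for $g\ne\id$ that either $g$ has
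even type or some $\iter fj\circ g$ with $j\ge1$ has odd type.

\textbf{Step 2 (uniqueness of the type).}
If $g$ had two types, a certain weighted count of $n$th preimages would
either stay small or grow like $4^n$. It cannot grow like $4^n$, because
$\iter fn$ has degree $2^n$. If it stays small, then orbits near the fixed
point are trapped and $f$ is linearizable.

\textbf{Step 3 (conclusion).}
The first two steps show that only the identity has odd type. A germ $h$ that
is not an iterate therefore has even type, and so does $h^{-1}$. The latter
gives $h$ root type as well, contrary to Step~2.

\subsection{Organization}
Sections~\ref{sec:signs}, \ref{sec:count} and~\ref{sec:conclude} carry out
the three steps in order. Besides analytic continuation and Montel's theorem
for bounded families, the proof of Theorem~\ref{thm:main} uses two textbook
results. The first is Koebe's quarter theorem~\cite[Appendix~A]{Milnor}: a
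univalent function $\varphi$ on the disc $\{|z-a|<r\}$ takes every value $w$
with $|w-\varphi(a)|<r|\varphi'(a)|/4$. The second is the Poincar\'e
inequality~\cite[\S5.8.1]{Evans}: for each disc $B$ there is a constant $C_B$
such that every $u\in W^{1,2}(B)$ with mean value $m$ satisfies
\begin{equation}\label{eq:poincare}
 \int_B|u-m|\le C_B\Bigl(\int_B|\nabla u|^2\Bigr)^{1/2}.
\end{equation}
Discs are open Euclidean discs, and integrals without a differential are
taken with respect to area.

\section{Sign symmetries and the critical point}\label{sec:signs}

The translation $z\mapsto z+\lambda/2$ conjugates $Q_\alpha$ to
\begin{equation*}
 f(z)=z^2+c,\qquad\text{where}\quad p=\lambda/2,\quad c=p-p^2.
\end{equation*}
Thus $f(p)=p$ and $f'(p)=\lambda$. The critical point is $0$, and $p$ differs
from both $0$ and $c$. From now on, $\Cent(f)$ and linearizability refer to
the fixed point $p$.

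\subsection{Two classical lemmas}

\begin{lemma}[Bounded iterates]\label{lem:bounded}
If the maps $\iter fn$, $n\ge0$, are uniformly bounded on a neighbourhood of
$p$, then $f$ is linearizable.
\end{lemma}
\begin{proof}
The functions $\psi_N=\frac1N\sum_{n=0}^{N-1}\lambda^{-n}(\iter fn-p)$ are
uniformly bounded near $p$. They satisfy $\psi_N(p)=0$, $\psi_N'(p)=1$ and
$\psi_N\circ f-\lambda\psi_N=O(1/N)$. By Montel's theorem a subsequence
converges, and its limit linearizes $f$.
\end{proof}

\begin{lemma}[Reaching the critical point]\label{lem:critical}
Suppose that $f$ is not linearizable, and let $D$ be a disc centred at $p$
with $0\notin D$. Then there is $n\ge1$ such that $0$ and $p$ lie in the same
component of $(\iter fn)^{-1}(D)$ and $\iter fn(0)\ne p$.
\end{lemma}
\begin{proof}
Let $W_n$ be the component of $(\iter fn)^{-1}(D)$ containing $p$. Each map
$f:W_n\to W_{n-1}$ is proper. If none of $W_1,\dots,W_n$ contains $0$, then
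$\iter fn:W_n\to D$ is an unbranched covering of a disc, hence biholomorphic.
Its inverse has derivative of modulus one at $p$, so by Koebe's theorem $W_n$
contains the disc about $p$ with a quarter of the radius of $D$. By
Lemma~\ref{lem:bounded}, this cannot happen for every $n$.

Take the least $n\ge1$ with $0\in W_n$. Then $\iter f{(n-1)}$ is injective on
$W_{n-1}$, which contains the distinct points $c=f(0)$ and $p$. Hence
$\iter fn(0)\ne p$.
\end{proof}

\subsection{The three types}

A \emph{function element} $(B,\eta)$ is a holomorphic function $\eta$ on a
disc $B$. A \emph{chain} is a finite sequence of function elements in which
consecutive discs meet and consecutive functions agree on the overlap. For
holomorphic germs $\xi$ and $\eta$, possibly at different points, we write
$\xi\sim\eta$ if they are joined by a chain. Equivalently, $\eta$ is the
analytic continuation of $\xi$ along some path. This is an equivalence
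relation.

For a germ $\eta$ at $a$ and signs $s,t\in\{\pm1\}$, define a germ at $sa$ by
\begin{equation*}
 \eta^{s,t}(z)=t\,\eta(sz).
\end{equation*}
This is an action of the group $\{\pm1\}^2$, and it preserves $\sim$. We say
that $g\in\Cent(f)$ has
\begin{align*}
 \text{\emph{even type}}&\quad\text{if }\ g\sim g^{-,+}=g(-z),\\
 \text{\emph{odd type}}&\quad\text{if }\ g\sim g^{-,-}=-g(-z),\\
 \text{\emph{root type}}&\quad\text{if }\ g\sim g^{+,-}=-g(z).
\end{align*}
Since the action preserves $\sim$, any two of the types imply the third. For
the same reason, if $g$ continues to an even germ $\eta$ at $0$, then
$g\sim\eta=\eta^{-,+}\sim g^{-,+}$, so $g$ has even type. Likewise, if $g$
continues to an odd germ at $0$, then it has odd type.

\begin{lemma}[Composition and inversion]\label{lem:rules}
Let $g\in\Cent(f)$.
\begin{enumerate}
\item[\textup{(a)}] If $g$ has odd type, then $\iter fj\circ g$ has even type
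for every $j\ge1$.
\item[\textup{(b)}] If $g$ has even type, then $g^{-1}$ has root type.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply the even polynomial $\iter fj$ to each function in a chain from $g$
to $-g(-z)$.

(b) The functions in a chain from $g$ to $g(-z)$ are nonconstant, so their
critical points are isolated. The first and last germs are invertible. The
continuation can therefore be made along a path on which every germ is
invertible. The inverse germs form a continuation, along the image path, from
$g^{-1}$ to the inverse of $z\mapsto g(-z)$, which is $-g^{-1}$.
\end{proof}

\subsection{Descent by square roots}

\begin{proposition}[Existence of a type]\label{prop:descent}
Suppose that $f$ is not linearizable, and let $g\in\Cent(f)$ with $g\ne\id$.
Then $g$ has even type, or $\iter fj\circ g$ has odd type for some $j\ge1$.
\end{proposition}
\begin{proof}
Choose a disc $D$ centred at $p$, with $0\notin D$, on which $g$ is
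holomorphic and has no fixed point other than $p$. Take $n$ from
Lemma~\ref{lem:critical}, and let $W$ be the component of
$(\iter fn)^{-1}(D)$ containing $0$ and $p$. Put $g_j=\iter fj\circ g$, so
that
\begin{equation*}
 g_{j-1}^2=g_j-c\qquad(j\ge1).
\end{equation*}
The function $H=g\circ\iter fn$ is holomorphic and nonconstant on $W$. It
equals $g_n$ near $p$ and is even near $0$. The set
\begin{equation*}
 Z=H^{-1}\bigl(\{c,f(c),\dots,\iter f{(n-1)}(c)\}\bigr)
\end{equation*}
is closed and discrete in $W$. Choose a path $\gamma:[0,1]\to W$ from $p$ to
$0$ with $\gamma(\tau)\notin Z$ for $0<\tau<1$. Whenever $g_j$, with
$0\le j\le n$, has a continuation $\tilde g_j$ along $\gamma$, the identity
theorem gives
\begin{equation}\label{eq:permanence}
 \iter f{(n-j)}\circ\tilde g_j=H\qquad\text{along }\gamma.
\end{equation}

Suppose that $1\le j\le n$ and that $g_j$ continues along $\gamma$ to an even
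germ at $0$, as is the case for $j=n$. The function $\tilde g_j-c$ equals
$p^2\ne0$ at the initial point. It does not vanish for $0<\tau<1$, by
\eqref{eq:permanence} and the choice of $\gamma$. At the final point it is
even and not identically zero, so it has even order and hence a holomorphic
square root. Therefore its square root $g_{j-1}$ continues along the whole of
$\gamma$. The resulting germ at $0$ has an even square, so it is even or odd.

We descend from $j=n$ for as long as the germs at $0$ are even. If all of
them are even, down to and including $j=0$, then $g$ has even type.
Otherwise $\tilde g_j$ is odd at $0$ for some $j\ge0$, and $g_j$ has odd
type. In that case $j\ge1$. Indeed, if $\tilde g_0$ were odd, then
$\tilde g_0(0)=0$, and \eqref{eq:permanence} would give
\begin{equation*}
 g\bigl(\iter fn(0)\bigr)=H(0)=\iter fn\bigl(\tilde g_0(0)\bigr)=\iter fn(0).
\end{equation*}
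Since $\iter fn(0)\in D\setminus\{p\}$, this contradicts the choice of $D$.
\end{proof}

\section{Counting preimages: a germ has at most one type}\label{sec:count}

Fix $g\in\Cent(f)$. Choose a disc $U$ centred at $p$, with $0\notin U$, on
which $g$ is holomorphic. Then choose $D=\{|z-p|<r\}$ with
$\overline D\subset U$ and $f(D)\subset U$. On $D$ we have
$g\circ f=f\circ g$, the map $f$ is injective, and $|f'|$ is bounded away
from zero.

\subsection{A weighted count and its Dirichlet integral}

Let $\eps>0$. There is a smooth function $\chi:\C\to[0,1]$, supported in
$\overline D$ and equal to $1$ on a disc $V\subset D$ centred at $p$, such
that
\begin{equation*}
 \int_\C|\nabla\chi|^2\le\eps^2.
\end{equation*}
For example, fix a smooth $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,0]$
and $\beta=1$ on $[1,\infty)$, and take
$\chi(z)=\beta\bigl(\delta\log(r/|z-p|)\bigr)$ with $\delta>0$ small. Its
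Dirichlet integral is $2\pi\delta\int_0^1\beta'(x)^2\,\mathrm dx$.

For a function element $(B,\eta)$ and $n\ge0$, put
\begin{equation*}
 E_n(\eta)=\bigl\{z\in U:\ \iter fn(z)\in B\ \text{ and }\
   \iter fn\circ g=\eta\circ\iter fn\text{ near }z\bigr\}.
\end{equation*}
These are the points near which $(\iter fn,\iter fn)$ maps the graph of $g$
into the graph of $\eta$. For $a\in B$, define
\begin{equation*}
 u_n^\eta(a)=\Biggl(\ \sum_{z\in E_n(\eta),\ \iter fn(z)=a}\chi(z)^2\Biggr)^{1/2}.
\end{equation*}
This number depends on $\eta$ only through its germ at $a$. The sum has at
most $2^n$ terms, so
\begin{equation}\label{eq:degree-bound}
 0\le u_n^\eta\le2^{n/2}.
\end{equation}

\begin{lemma}[A uniform energy bound]\label{lem:energy}
The function $u=u_n^\eta$ is locally Lipschitz away from the finitely many
critical values of $\iter fn$. It belongs to $W^{1,2}(B)$, and
$\int_B|\nabla u|^2\le\eps^2$.
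\end{lemma}
\begin{proof}
By the identity theorem, $E_n(\eta)$ is a union of components of
$U\cap(\iter fn)^{-1}(B)$. Let $\tilde\chi$ equal $\chi$ on $E_n(\eta)$ and
$0$ elsewhere. As $\chi$ has compact support in $U$, the function
$\tilde\chi$ is smooth on $(\iter fn)^{-1}(B)$, and
$|\nabla\tilde\chi|\le|\nabla\chi|$ there.

Near a point of $B$ that is not a critical value, let $z_1,\dots,z_{2^n}$ be
the inverse branches of $\iter fn$. Then $u$ is the Euclidean length of the
smooth vector $(\tilde\chi\circ z_i)_i$. It is therefore locally Lipschitz,
and almost everywhere
\begin{equation*}
 |\nabla u|^2\le\sum_i|\nabla(\tilde\chi\circ z_i)|^2
 \le\sum_i|(\nabla\chi)(z_i)|^2\,|z_i'|^2.
\end{equation*}
Since $|z_i'|^2$ is the Jacobian of $z_i$, the integral of the right side
over $B$ is at most $\int_\C|\nabla\chi|^2\le\eps^2$. Finally, $u$ is
bounded and is locally absolutely continuous on every line that misses the
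critical values, so $u\in W^{1,2}(B)$.
\end{proof}

\subsection{Two types force linearizability}

\begin{proposition}[Uniqueness of the type]\label{prop:one-type}
If $g\in\Cent(f)$ has two different types, then $f$ is linearizable.
\end{proposition}
\begin{proof}
The germ $g$ then has all three types. Fix chains from $(U,g)$ to the other
three function elements $(sU,g^{s,t})$, where $sU=\{sz:z\in U\}$. The letter
$C$ will denote constants that depend only on $D$ and on the finitely many
discs in these chains. They are independent of $n$, $\eps$ and $\chi$. Write
$u_n$ and $u_n^{s,t}$ for the functions attached to $(U,g)$ and
$(sU,g^{s,t})$, and let $m_n$ be the mean value of $u_n$ on $U$.

\smallskip\noindent\emph{The count is nearly constant along the chains.}
Every element $(B,\eta)$ of the chains satisfies
\begin{equation}\label{eq:nearly-constant}
 \int_B|u_n^\eta-m_n|\le C\eps.
\end{equation}
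Indeed, by \eqref{eq:poincare} and Lemma~\ref{lem:energy}, this holds with
$m_n$ replaced by the mean of $u_n^\eta$ on $B$. For consecutive elements
$(B_1,\eta_1)$ and $(B_2,\eta_2)$ we have $u_n^{\eta_1}=u_n^{\eta_2}$ on
$B_1\cap B_2$, so the two means differ by at most
$C\eps/\operatorname{area}(B_1\cap B_2)$. Summing along a chain proves
\eqref{eq:nearly-constant}.

\smallskip\noindent\emph{The count stays small.}
We claim that for $a\in D$,
\begin{equation}\label{eq:four}
 u_{n+1}(f(a))\ \ge\ \Bigl(\sum_{s,t}u_n^{s,t}(sa)^2\Bigr)^{1/2}
 \ \ge\ \frac12\sum_{s,t}u_n^{s,t}(sa).
\end{equation}
Let $z$ occur in the sum defining $u_n^{s,t}(sa)$. Then $\iter fn(z)=sa$, and
$\iter fn\circ g=t\,g(s\iter fn)$ near $z$. Since $f$ is even and commutes
with $g$ on $D$,
\begin{equation*}
 \iter f{(n+1)}\circ g=f\bigl(g(s\iter fn)\bigr)
 =g\bigl(f(s\iter fn)\bigr)=g\circ\iter f{(n+1)}\qquad\text{near }z.
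\end{equation*}
Thus $z$ occurs in the sum defining $u_{n+1}(f(a))$. The point $z$ determines
$s$, because $a\ne0$. It then determines $t$, because $\iter fn\circ g$ does
not vanish identically near $z$. The four sums therefore run over disjoint
sets, which proves the first inequality in \eqref{eq:four}. The second is the
Cauchy--Schwarz inequality.

Average \eqref{eq:four} over $a\in D$ and apply \eqref{eq:nearly-constant} to
each of the five functions, using the change of variable $a\mapsto f(a)$ on
the left. This gives $m_{n+1}\ge2m_n-C_0\eps$, with a constant $C_0$ of the
same kind as $C$. By iteration and \eqref{eq:degree-bound},
\begin{equation*}
 2^k(m_n-C_0\eps)\le m_{n+k}-C_0\eps\le2^{(n+k)/2}\qquad(k\ge0).
\end{equation*}
Letting $k\to\infty$, we obtain $m_n\le C_0\eps$ for every $n$. Together with
\eqref{eq:nearly-constant} and Lemma~\ref{lem:energy}, this yields
\begin{equation}\label{eq:small}
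 \int_D\bigl(u_n+|\nabla u_n|\bigr)\le C\eps\qquad(n\ge0).
\end{equation}

\smallskip\noindent\emph{Nearby orbits are trapped.}
For almost every $\rho\in(r/2,r)$, the circle $S=\{|a-p|=\rho\}$ misses the
critical values of $\iter fn$, and $u_n$ is differentiable at almost every
point of $S$. On such a circle,
\begin{equation*}
 \max_S u_n\le\frac1{\pi r}\int_Su_n\,|\mathrm da|
   +\int_S|\nabla u_n|\,|\mathrm da|.
\end{equation*}
Integrating in $\rho$ and using \eqref{eq:small}, we find for each $n$ a
circle $S_n\subset D$, centred at $p$, on which $u_n\le C\eps$. Now fix
$\eps$ so small that this bound is less than $1$.

We show by induction that $\iter fn(V)\subset D$ for all $n\ge0$. This is
true for $n=0$. If it is true for $n-1$, then
$\iter fn(V)\subset f(D)\subset U$, and the identity theorem gives
$\iter fn\circ g=g\circ\iter fn$ on $V$. Hence $V\subset E_n(g)$. As $\chi=1$
on $V$, it follows that $u_n\ge1$ on $\iter fn(V)$. The connected set
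$\iter fn(V)$ thus contains $p$ and misses $S_n$, so it lies in $D$. This
completes the induction, and $f$ is linearizable by Lemma~\ref{lem:bounded}.
\end{proof}

\section{The main theorem and the Brjuno dichotomy}\label{sec:conclude}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work with the conjugate map $f$, which is not linearizable. By
Proposition~\ref{prop:one-type}, each element of $\Cent(f)$ has at most one
type.

First let $g\in\Cent(f)$ have odd type. Then $g$ does not have even type. The
germs $\iter fj\circ g$ with $j\ge1$ have even type by
Lemma~\ref{lem:rules}(a), so none of them has odd type. Both alternatives of
Proposition~\ref{prop:descent} fail, and therefore $g=\id$.

Now suppose that $h\in\Cent(f)$ is not of the form $\iter fk$ with $k\in\Z$.
None of the germs $\iter fj\circ h$, $j\ge0$, is the identity, so none has
odd type. By Proposition~\ref{prop:descent}, $h$ has even type. The same
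reasoning shows that $h^{-1}$ has even type, and then $h$ has root type by
Lemma~\ref{lem:rules}(b). Thus $h$ has two types, a contradiction.

Finally, if $\iter fk=\iter f\ell$ with $k>\ell$, then the polynomial
$\iter f{(k-\ell)}$, of degree at least two, would be the identity near $p$.
Hence the exponent is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For a Brjuno number $\alpha$, the map $Q_\alpha$ is analytically conjugate to
$w\mapsto\lambda w$. A germ $\sum_{n\ge1}b_nw^n$ commutes with this rotation
exactly when $(\lambda^n-\lambda)b_n=0$ for all $n$, that is, when it is
linear. For every other $\alpha$, the map $Q_\alpha$ is not linearizable and
Theorem~\ref{thm:main} applies. In the irrational case this is Yoccoz's
theorem~\cite{Yoccoz}. In the rational case a linearization would make a
positive iterate of $Q_\alpha$ equal to the identity.
\end{proof}

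\begin{remark}[Where the hypotheses enter]
Nonlinearizability is used twice, both times through
Lemma~\ref{lem:bounded}: it brings the critical point within reach in
Lemma~\ref{lem:critical}, and it rules out a germ of two types. The quadratic
form of the map supplies the single critical point and the symmetry
$f(-z)=f(z)$. The argument is tailored to these features, whereas the
globalization in~\cite{Inou,Si} is available for arbitrary polynomials.
\end{remark}

\end{document}
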